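\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\def\eps{\varepsilon}
\def\O{\Omega}
\def\tO{\widetilde\Omega}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\HH{\mathcal H}
\def\M{\mathcal M}
\def\LL{\mathcal L}
\def\T{\mathcal T}
\def\nn{\mathbf n}
\def\cc{\mathsf c}
\def\mm{\mathsf m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title[Singularities in optimization problems with measure constraint]{Rectifiability and generic absence of singularities\\ in optimization problems with measure constraint}
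\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the heat conduction problem of Aguilera, Caffarelli and Spruck and the volume-constrained Bernoulli problem of Aguilera, Alt and Caffarelli. In both, the singular set of the free boundary is known to have dimension at most $d-7$. We show that it is $(d-7)$-rectifiable with finite upper Minkowski content, hence finite if $d=7$. We then lower the dimension for generic data. For every fixed container and volume, and for a generic positive boundary datum, the free boundary is smooth if $d\le 8$, and its singular set has dimension strictly less than $d-8$ if $d\ge9$. The proof rests on a comparison principle that holds near the singular set in spite of the constraint, and on a finite-dimensional reduction by Runge approximation.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the singularities of free boundaries that enclose a prescribed volume. For the problems introduced in \cite{agcasp} and \cite{agalca}, Mazzoleni, Tortone and Velichkov \cite{MTV} bounded the Hausdorff dimension of the singular set by $d-d^\ast$, where $d^\ast$ is now known to be $7$. We improve their theorem in two ways. For all data, we obtain rectifiability and a measure bound in dimension $d-7$. For generic data, we lower the dimension by more than one, which removes all singularities in $\R^7$ and $\R^8$.

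\subsection{The critical dimension and the unconstrained problem}\label{sub:critical}
Given a positive H\"older continuous weight $Q$, the functional of Alt and Caffarelli \cite{altcaf} is
$$J_Q(u,B)=\int_B|\nabla u|^2\,dx+\int_{B\cap\{u>0\}}Q^2\,dx.$$
By a \emph{cone} we mean a nonzero, non-negative, $1$-homogeneous global minimizer of $J_1$. It is \emph{singular} if it is not of the form $(x\cdot\nu)_+$. Weiss \cite{weiss} showed that the size of the singular set of minimizers is governed by the first dimension $d^\ast_{min}$ containing a singular cone. The dimension $d^\ast\le d^\ast_{min}$ of \cite{BMMTV,MTV} is its analogue for stable solutions. Both lie in $\{5,6,7\}$ by \cite{cjk,js,dsj,BMMTV}, and both equal $7$ by the recent preprint \cite{OAI} (see also the survey \cite{FR}). The finer structure of the singular set is described by the following result.

\begin{theo}[Edelen-Engelstein \cite{EE}]\label{t:EE}
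Let $u$ minimize $J_Q$ in $B_5$, with $0\in\partial\{u>0\}$, and let $S$ be the set of its singular free boundary points in $B_1$. Then $S$ is $(d-d^\ast_{min})$-rectifiable and $|B_r(S)|\le Cr^{d^\ast_{min}}$ for $0<r\le1$.
\end{theo}

For a singular cone $w$, let $\O_w=\{w>0\}$, let $H$ be the mean curvature of $\partial\O_w$, and set
$$\lambda(w)=\sup\Big\{\int_{\partial\O_w\cap\partial B_1}H\phi^2-\int_{\O_w\cap\partial B_1}|\nabla\phi|^2\ :\ \phi\in C^\infty_c\big(\partial B_1\setminus\Sing(\partial\O_w)\big),\ \int_{\O_w\cap\partial B_1}\phi^2=1\Big\}.$$
Stability gives $\lambda(w)\le(d-2)^2/4$. Fern\'andez-Real and Yu \cite{FY2} proved that the infimum $\lambda_d$ of $\lambda(w)$ over all singular cones in $\R^d$ is positive. For $d\ge7$ we can therefore define
\begin{equation}\label{e:gamma}
\gamma_d\in\big(0,\tfrac{d-2}2\big]\qquad\text{by}\qquad\gamma_d(d-2-\gamma_d)=\lambda_d.
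\end{equation}
Improving on \cite{FY1}, they deduced that along an increasing family of boundary data almost every minimizer of $J_1$ has a smooth free boundary if $d\le8$, and a singular set of dimension at most $d-8-\gamma$, with $\gamma>0$ dimensional, otherwise. Their argument needs the minimizers to be ordered. This cannot happen under a measure constraint, since nested sets of equal measure coincide.

\subsection{The heat conduction problem}
Throughout, $D\subset\R^d$ is a smooth, bounded, connected open set and $0<m<|D|$. An open set $\O\subset D$ is \emph{admissible} if $D\setminus\O$ is compact. Given positive $\varphi,\psi\in C^\infty(\partial D)$, the \emph{states} $u_\O,v_\O\in H^1(D)$ are harmonic in $\O$, vanish quasi-everywhere in $D\setminus\O$, and equal $\varphi$ and $\psi$, respectively, on $\partial D$. The problem is
\begin{equation}\label{e:ACS}
\min\big\{\F(\O):\O\text{ admissible},\ |\O|=m\big\},\qquad \F(\O)=\int_{\partial D}\psi\,\partial_\nu u_\O=\int_D\nabla u_\O\cdot\nabla v_\O\,dx.
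\end{equation}

\begin{theo}[Aguilera-Caffarelli-Spruck \cite{agcasp}; see {\cite[Sections 1.2 and 4.1]{MTV}}]\label{t:ACS}
Problem \eqref{e:ACS} has a solution $\O$ with the following properties.
\begin{itemize}
\item[(H1)] The states $u,v$ are Lipschitz and $\O=\{u>0\}=\{v>0\}$.
\item[(H2)] The components of $\O$ are NTA domains with disjoint closures.
\item[(H3)] The free boundary $\Gamma=\partial\O\cap D$ is smooth outside a closed $\HH^{d-1}$-null set $\Sing(\partial\O)$. On $\Reg(\partial\O)=\Gamma\setminus\Sing(\partial\O)$ one has $|\nabla u||\nabla v|=\Lambda$, for a constant $\Lambda>0$.
\end{itemize}
\end{theo}

We call \emph{optimal set} any solution of \eqref{e:ACS} satisfying (H1)--(H3). These are the sets for which \cite{MTV} proves $\dim_\HH\Sing(\partial\O)\le d-d^\ast$.

\subsection{The Bernoulli problem with prescribed measure}
For $0\le\varphi\in H^1(D)$, Aguilera, Alt and Caffarelli \cite{agalca} considered
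\begin{equation}\label{e:AAC}
\min\Big\{\int_D|\nabla u|^2\,dx\ :\ u-\varphi\in H^1_0(D),\ |\{u>0\}|=m\Big\}.
\end{equation}
We assume that $\varphi$ has nonzero trace. Every solution is non-negative and locally Lipschitz, and it is stationary for $J_{\sqrt\Lambda}$ under inner variations, for some $\Lambda>0$ (see \cite[Chapter 11]{V}). The bound of \cite{MTV} holds here too. For smooth positive $\varphi$, this is the case $\psi=\varphi$ of \eqref{e:ACS} (see Remark \ref{r:AAC}).

\subsection{Main results}
Let $d\ge7$, since otherwise there are no singular points.

\begin{theo}[Structure of the singular set]\label{t:structure}
Let $\O$ be an optimal set for \eqref{e:ACS}. Then $\Sing(\partial\O)$ is $(d-7)$-rectifiable and
$$\big|B_r\big(\Sing(\partial\O)\big)\big|\le Cr^7\qquad\text{for }0<r\le1.$$
In particular $\HH^{d-7}(\Sing(\partial\O))<\infty$, and $\Sing(\partial\O)$ is finite if $d=7$. The same holds, on compact subsets of $D$, for every solution of \eqref{e:AAC}.
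\end{theo}

We say that a property holds for \emph{generic} $\varphi$ if the positive data for which it fails lie in a subset of $C^\infty(\partial D)$ that is both meagre and Haar null. Recall that a Borel set is Haar null if some compactly supported probability measure vanishes on all its translates, and that this class is closed under countable unions \cite{HSY}. In particular, generic data are dense in the $C^\infty$ topology.

\begin{theo}[Generic regularity]\label{t:generic}
Fix $D$, $m$ and $\psi$. For generic $\varphi$, every optimal set $\O$ for \eqref{e:ACS} satisfies:
\begin{itemize}
\item[(i)] if $d<8+\gamma_d$, and in particular if $d=7$ or $d=8$, then $\Sing(\partial\O)=\emptyset$;
\item[(ii)] otherwise, $\dim_\HH\Sing(\partial\O)\le d-8-\gamma_d$.
\end{itemize}
Likewise, for fixed $D$ and $m$ and generic $\varphi$, {\rm(i)} and {\rm(ii)} hold for every solution of \eqref{e:AAC}.
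\end{theo}

\begin{remark}
Theorem \ref{t:structure} is sharp for \eqref{e:AAC}. Indeed, the cone of \cite{dsj}, extended trivially to $\R^d$, solves \eqref{e:AAC} in $B_1$ for its own datum and volume. We do not construct singular examples with strictly positive data. The preprint \cite{OAI} enters only through the value of $d^\ast_{min}$. Without it, both theorems hold with $7$ and $8$ replaced by $d^\ast_{min}$ and $d^\ast_{min}+1$.
\end{remark}

The closest result to Theorem \ref{t:generic} under a volume constraint that we know of is due to Marshall-Stevens, Niu and Parise \cite{MNP}. It concerns isoperimetric regions in dimension eight, where singularities are isolated, and it perturbs the ambient metric. Here the singular set need not be discrete, and only a datum on $\partial D$ is perturbed.\medskip

The proofs have three parts. In the first, we replace the stability used in \cite{BMMTV,MTV} by minimality. For \eqref{e:AAC}, minimality in small balls was known up to an error $o(1)$ in the multiplier (see \cite{briancon} and \cite[Chapter 11]{V}).

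\begin{theo}[Local minimality]\label{t:min}
Let $\O$ be an optimal set for \eqref{e:ACS}. There is a positive H\"older continuous $Q$ such that $u_\O$ minimizes $J_Q$, with no constraint, in a ball around each point of $\Gamma$. Every solution of \eqref{e:AAC} has the same property with $Q^2\equiv\Lambda$.
\end{theo}

In the second part we treat families of optimal sets that are ordered in a fixed open set. This adapts to the pair $(u,v)$ the scheme of Figalli, Ros-Oton and Serra \cite{FRS}, Chodosh, Mantoulidis and Schulze \cite{CMS}, and especially \cite{FY2}.

The third part produces such families. Restoring a volume $\tau$ costs $C\tau^2$. On the other hand, exchanging a volume $\tau$ between two optimal sets, inside a thin neighbourhood of the singular set, gains a much larger multiple of $\tau^2$. This gives a comparison principle in that neighbourhood. A Runge theorem, and a reduction modelled on the Sard-Smale theorem, then provide finitely many coordinates on the set of solutions, in which the lines parallel to $(1,\dots,1)$ are locally ordered families. No uniqueness or non-degeneracy of the second variation is assumed.

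\subsection{Plan of the paper}
Section \ref{s:min} contains the proofs of Theorems \ref{t:min} and \ref{t:structure}. Section \ref{s:ordered} deals with ordered families. In Section \ref{s:generic} we prove the comparison principle, the Runge theorem and Theorem \ref{t:generic}.

\subsection{Notations}
$B_r(S)$ is the open $r$-neighbourhood of $S$. We write $\ip fg=\int_D\nabla f\cdot\nabla g$, $\|\nabla f\|^2=\ip ff$ and $\E(\O)=\|\nabla u_\O\|^2$. On the regular free boundary, $\nn$ is the unit normal pointing into $\O$ and $H=\dive\nn=-u_{\nn\nn}/|\nabla u|$. Inequalities between pairs $U=(u,v)$ are meant componentwise, and $|U|=|u|+|v|$. Two sets are \emph{nested} if one contains the other. We often use the weak maximum principle and the following standard fact.
\begin{itemize}
\item[(S)] If $O\subset O'$ are open, and $0\le f\in H^1(O')$ is harmonic in $O$ and vanishes quasi-everywhere in $O'\setminus O$, then $f$ is subharmonic in $O'$.
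\end{itemize}

\section{Volume-preserving variations and local minimality}\label{s:min}
Choose $\kappa\in(0,1]$ with $\kappa\varphi\le\psi\le\varphi/\kappa$. If $\omega\subset\omega'$ are admissible, then $h=u_{\omega'}-u_\omega$ and $k=v_{\omega'}-v_\omega$ belong to $H^1_0(\omega')$. They are non-negative, harmonic in $\omega$ and superharmonic in $\omega'$, and $\kappa h\le k\le h/\kappa$. Hence
\begin{equation}\label{e:nested}
\begin{gathered}
\F(\omega)-\F(\omega')=\ip hk=\int_{\partial D}\psi|\partial_\nu h|,\qquad \E(\omega)-\E(\omega')=\|\nabla h\|^2,\\
\kappa\|\nabla h\|^2\le\ip hk\le\kappa^{-1}\|\nabla h\|^2.
\end{gathered}
\end{equation}
Next, let $\Phi_t$ be the flow of $\xi\in C^\infty_c(D;\R^d)$. The functions $u_t=u_{\Phi_t(\omega)}\circ\Phi_t$ and $v_t=v_{\Phi_t(\omega)}\circ\Phi_t$ solve $\dive(A_t\nabla\,\cdot)=0$ in $\omega$, where $A_t=\mathrm{Id}+t\,\delta A+O(t^2)$ and $\delta A=(\dive\xi)\mathrm{Id}-D\xi-D\xi^T$. Therefore
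\begin{equation}\label{e:flow}
\begin{aligned}
&\|\nabla(u_t-u_\omega)\|+\|\nabla(v_t-v_\omega)\|=O(t),\\
&\F(\Phi_t(\omega))=\int_D A_t\nabla u_\omega\cdot\nabla v_\omega-\int_D A_t\nabla(u_t-u_\omega)\cdot\nabla(v_t-v_\omega)\\
&\phantom{\F(\Phi_t(\omega))}=\F(\omega)+t\int_D\nabla u_\omega\cdot\delta A\nabla v_\omega+O(t^2),
\end{aligned}
\end{equation}
with constants depending only on $\xi$ and on the energies of the states. If $\omega=\O$ is optimal, the coefficient of $t$ is $-\Lambda\int_\O\dive\xi$ (see \cite[Section 2]{MTV}).

\begin{lemma}[Cost of restoring the volume]\label{l:quad}
Let $\O$ be optimal and let $S\subset\Gamma$ be a compact set missing some regular point. There are $r_0,C_0>0$ such that
\begin{equation}\label{e:quad}
\F(\tO)+\Lambda|\tO|\ge\F(\O)+\Lambda|\O|-C_0|\tO\Delta\O|^2
\end{equation}
whenever $\tO$ is admissible, nested with $\O$, and $\tO\Delta\O\subset B_{r_0}(S)$.
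\end{lemma}
\begin{proof}
Take a small ball $B$ around a regular point outside $S$, a path in $\O$ from a point $y\in B\cap\O$ to $\partial D$, and $\xi\in C^\infty_c(B;\R^d)$ with $\int_\O\dive\xi=1$. Let $r_0$ be so small that $B_{2r_0}(S)$ avoids $\partial D$, the path and the double of $B$. Put $\tau=|\tO\Delta\O|$, $X=\F(\tO)-\F(\O)$, $h=|u_{\tO}-u_\O|$ and $k=|v_{\tO}-v_\O|$.

The function $h\ge0$ is harmonic near the path. By the Harnack inequality, the Hopf lemma and \eqref{e:nested}, $h(y)\le C|X|$. The Carleson and Caccioppoli estimates give $\|\nabla h\|_{L^2(B)}\le C|X|$, and similarly for $k$. After decreasing $r_0$, and with it $\tau$, we find $t=m-|\tO|+O(\tau^2)$ with $|\Phi_t(\tO)|=m$. By optimality and \eqref{e:flow},
$$0\le X-\Lambda t+C|t|(|X|+|t|).$$
So $Y=X+\Lambda(|\tO|-m)$ satisfies $Y\ge-C\tau(\tau+|Y|)$. This gives \eqref{e:quad} once $C\tau\le1/2$.
\end{proof}

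Let $\O$ be optimal, with states $u,v$. By (H2) and the boundary Harnack principle \cite{JK}, the function $q=\Lambda u/v$ extends to a $C^{0,\alpha}$ function on $\overline D$ with $\min q>0$. Since $\Gamma$ is porous, after decreasing $\alpha$ we also have
\begin{equation}\label{e:porous}
|B_t(\Gamma)|\le Ct^\alpha\qquad\text{for }0<t\le1.
\end{equation}

\begin{prop}[Reduction to one state]\label{p:almost}
There is $\theta\in(0,1)$ such that, for each $x_0\in\Gamma$, there are $r,C>0$ with
$$\E(\O)+\int_\O q\le\E(\tO)+\int_{\tO}q+C|\tO\Delta\O|^{1+\theta}$$
whenever $\tO$ is admissible, nested with $\O$, and $\tO\Delta\O\subset B_r(x_0)$.
\end{prop}
\begin{proof}
We use Lemma \ref{l:quad} with $S=\{x_0\}$. Let $h,k,\tau$ be as in its proof, $A=\tO\Delta\O$ and $e=\|\nabla h\|^2$. We call the perturbation inner if $\tO\subset\O$, and outer otherwise.\smallskip

\noindent\emph{Step 1. Sets of small diameter.} We claim that if $\operatorname{diam}A\le s$, then
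\begin{equation}\label{e:small}
e\ge\int_Aq-Cs^\alpha\tau\quad\text{(inner)},\qquad e\le\int_Aq+Cs^\alpha\tau\quad\text{(outer)}.
\end{equation}
Let $q_-$ and $q_+$ be the infimum and the supremum of $q$ on a ball $B\supset\overline A$ of radius $2s$. In the inner case $(h,k)=(u,v)$ on $A$, so $k\le\Lambda h/q_-$ by the maximum principle. As $h$ is superharmonic in $\O$, \eqref{e:quad} gives $\Lambda\tau-C_0\tau^2\le\ip hk\le\Lambda e/q_-$. In the outer case $v-\Lambda u/q_+$ is non-negative in $B$, so by (S) it is subharmonic in $\tO$. Testing with $h$, we get
$$\Lambda\tau+C_0\tau^2\ge\ip kh=-\ip vh\ge-\frac\Lambda{q_+}\ip uh=\frac{\Lambda e}{q_+}.$$
This proves \eqref{e:small}. From now on we may assume $0<e\le C\tau$. The upper bound holds in the outer case, and if it fails in the inner case there is nothing to prove.\smallskip

\noindent\emph{Step 2. An $L^2$ estimate.} In both cases $h\ge0$ is superharmonic in $\O$. By \eqref{e:nested} and the Hopf lemma, $h\le Ce$ near $\partial D$. Every component of $\O$ reaches $\partial D$, so the weak Harnack inequality along Harnack chains gives $\int_{\O\setminus B_t(\Gamma)}h\le Ct^{-p}\tau$, with $p$ depending only on $\O$. Taking for $t$ a small power of $\tau$, we obtain
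$$|\{h>\tau^{3/4}\}|\le\tau+Ct^\alpha+Ct^{-p}\tau^{1/4}\le C\tau^{\sigma'}$$
for some $\sigma'>0$. We apply the H\"older and Sobolev inequalities on this set and use $h^2\le\tau^{3/2}$ outside it. This gives $\int_Dh^2\le C\tau^{1+\sigma}$, with $\sigma>0$ depending only on $\O$.\smallskip

\noindent\emph{Step 3. Localization.} Let $s=\tau^{\sigma/8}$. Take Lipschitz functions $\zeta_i\ge0$, adapted to a grid of cubes of side $s$, with $\sum\zeta_i^2=1$ and $|\nabla\zeta_i|\le Cs^{-2}$, each equal to the indicator of its cube outside the $s^2$-neighbourhood $W$ of the faces of the grid. After translating the grid, $|A\cap W|\le Cs\tau$. The IMS localization identity gives
$$\sum_i\|\nabla(\zeta_ih)\|^2=e+\int_Dh^2\sum_i|\nabla\zeta_i|^2\le e+C\tau^{1+\sigma/2}.$$
In the inner case let $A_i=A\cap\{\zeta_i=1\}$ and $e_i=\E(\O\setminus A_i)-\E(\O)$. The competitor $u-\zeta_ih$ shows that $e_i\le\|\nabla(\zeta_ih)\|^2$, so $\sum e_i\le e+C\tau^{1+\sigma/2}$.

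In the outer case let $A_i=A\cap\{\zeta_i>0\}$ and $e_i=\E(\O)-\E(\O\cup A_i)$. The competitor $u+\zeta_ih$ shows that $e_i\ge-2\ip u{\zeta_ih}-\|\nabla(\zeta_ih)\|^2$. Since $u$ is subharmonic and $\sum\zeta_i\ge1$, we have $-\sum\ip u{\zeta_ih}\ge-\ip uh=e$. So $\sum e_i\ge e-C\tau^{1+\sigma/2}$.

In both cases $|\sum_i\int_{A_i}q-\int_Aq|\le Cs\tau$. We conclude by applying \eqref{e:small} to each $A_i$ and summing.
\end{proof}

\subsection{Proof of Theorems \ref{t:min} and \ref{t:structure}}
Consider first \eqref{e:ACS}. Define
$$Q^2=q\mp\min\big\{\dist(\cdot,\Gamma)^{\alpha\theta/2},\tfrac12\min q\big\},$$
with the minus sign in $\O$ and the plus sign outside. By \eqref{e:porous}, $\int_A|Q^2-q|\ge c|A|^{1+\theta/2}$ when $|A|$ is small. Let $B$ be a small ball centered on $\Gamma$, and let $w\ge0$ be Lipschitz and equal to $u$ outside $B$. If $w\le u$ or $w\ge u$, Proposition \ref{p:almost} with $\tO=\{w>0\}$ gives
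$$J_Q(w,B)-J_Q(u,B)\ge c\tau^{1+\theta/2}-C\tau^{1+\theta}\ge0.$$
The ordering is removed by the identity $J_Q(w\vee u)+J_Q(w\wedge u)=J_Q(w)+J_Q(u)$. For a general $w\in u+H^1_0(B)$, take $w_n\in u+C^\infty_c(B)$ converging to $w$ in $H^1$ and a.e., test with $(w_n-\delta\dist(\cdot,D\setminus B))_+$, and let $n\to\infty$ and then $\delta\to0$.\smallskip

Now let $u$ solve \eqref{e:AAC} and let $x_0\in\partial\{u>0\}\cap D$. For $w\in H^1(D)$ put $e=\|\nabla w\|^2-\|\nabla u\|^2$ and $\tau=|\{w>0\}|-m$. Restoring the volume with a fixed vector field supported away from $x_0$, and using stationarity, we get for small $r$
\begin{equation}\label{e:quad2}
e+\Lambda\tau\ge-C\tau^2\qquad\text{if $w=u$ outside $B_{2r}(x_0)$.}
\end{equation}
Suppose that $w\ge0$ equals $u$ outside $B_r(x_0)$ and that $e+\Lambda\tau<0$. By \eqref{e:quad2}, $\tau\ne0$ and $\Lambda|\tau|/2\le|e|\le Cr^d$. Let $\zeta$ be a standard cut-off between $B_r(x_0)$ and $B_{2r}(x_0)$. Then
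$$\ip w{\zeta w}=\ip u{\zeta u}+e=e,\qquad\|\nabla(\zeta w)\|^2=\|\nabla(\zeta u)\|^2+e\le C_1r^d,$$
where we take $C_1$ so large that $t=-e/(C_1r^d)$ satisfies $|t|<1$. The function $(1+t\zeta)w$ has the same positivity set as $w$, and its energy is smaller by at least $e^2/(C_1r^d)$. Applying \eqref{e:quad2} to it, we get $e^2\le Cr^d\tau^2$, which is impossible for small $r$. This proves Theorem \ref{t:min}.\smallskip

Theorem \ref{t:structure} follows from Theorem \ref{t:EE} and a finite covering. Note that the $C^{1,\beta}$ points of $\Gamma$ are regular. Indeed, if $\Gamma$ is $C^{l,\beta}$ with $l\ge1$, then $u/v$ is $C^{l,\beta}$ by \cite{DS}, and the condition $|\nabla u|^2=\Lambda u/v$ makes $\Gamma$ of class $C^{l+1,\beta}$ by \cite{KN}. Both steps come with estimates.\qed

\begin{remark}\label{r:AAC}
If $\varphi$ is smooth and positive, the positivity set of every solution $u$ of \eqref{e:AAC} is an optimal set for \eqref{e:ACS} with $\psi=\varphi$. Indeed, restoring the volume as above shows that, in small balls $B_r$ near $\partial D$, the harmonic replacement $\bar u$ satisfies $\int_{B_r\cap D}|\nabla(u-\bar u)|^2\le Cr^d$. By Morrey's lemma $u$ is continuous up to $\partial D$, so $\{u>0\}$ is admissible. It minimizes $\F=\E$ by \cite[Section 1.3]{MTV}. Properties (H1)--(H3) follow from Theorem \ref{t:min}, because positivity sets of minimizers of $J_Q$ are locally NTA \cite{DET}.
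\end{remark}

\section{Ordered families of optimal sets}\label{s:ordered}
We treat together \emph{case I}, in which $\psi$ is fixed, and \emph{case II}, in which $\psi=\varphi$. Multiplying the data by positive constants does not change the optimal sets. We therefore represent an optimal set by its normalized states
$$U=(u,v)=(u_\O/\Lambda,\,v_\O)\ \text{ in case I},\qquad U=(u_\O,u_\O)/\sqrt\Lambda\ \text{ in case II},$$
for which the multiplier is $1$. For $j\in\mathbb N$, let $\M_j$ be the set of the pairs $(\varphi,U)$ so obtained such that:
\begin{itemize}
\item $\dist(D\setminus\O,\partial D)\ge2/j$, and $\varphi$ and $\Lambda$ take values in $[1/j,j]$;
\item $|\nabla u|,|\nabla v|\le j$ and $\|v/u\|_{C^{0,1/j}(\O)}\le j$;
\item $u$ minimizes $J_Q$ in $B_{1/j}(x)$ for all $x\in\Gamma$, for some $Q\ge1/j$ with $\|Q\|_{C^{0,1/j}}\le j$.
\end{itemize}
By Theorem \ref{t:min}, every optimal set belongs to some $\M_j$. We fix $j$, and we give $\M=\M_j$ the topology of $C^\infty(\partial D)\times C(\overline D)^2$. The aim of this section is the following statement.

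\begin{prop}[Ordered families]\label{p:ordered}
Let $N\subset D$ be open, let $I\subset\R$ be bounded, and let $(\varphi_t,U_t)\in\M$, $t\in I$, satisfy for some $c>0$
\begin{equation}\label{e:ordered}
U_{t'}\ge\big(1+c(t'-t)\big)U_t\quad\text{in }N,\qquad\text{whenever }t'>t.
\end{equation}
If $s\ge0$ and $s>d-8-\gamma_d$, then $\HH^s(\Sing(\partial\O_t)\cap N)=0$ for all $t\in I$ outside a null set.
\end{prop}

\subsection{Compactness and linearization}
Minimizers of $J_Q$ are non-degenerate and have locally NTA positivity sets, here with constants depending only on $j$ and $d$ (see \cite{altcaf,DET}). Their compactness, monotonicity and $\eps$-regularity theorems (see \cite{altcaf,weiss} and \cite[Section 1.1]{EE}) give the following facts, where $U_{x,r}=U(x+r\,\cdot)/r$.
\begin{itemize}
\item[(M1)] If $(\varphi_n,U_n)\in\M$ and $\varphi_n$ converges in $C^\infty(\partial D)$, then a subsequence converges in $\M$.
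\item[(M2)] If $(\varphi_n,U_n)\in\M$, $x_n\in\Gamma_n$ and $r_n\to0$, then a subsequence of $(U_n)_{x_n,r_n}$ converges locally uniformly to $(aw,w/a)$, where $a>0$ and $w$ is a nonzero global minimizer of $J_1$. If $U_n$ and $x_n$ do not depend on $n$, then $w$ is a cone.
\item[(M3)] In both situations the free boundaries converge locally in the Hausdorff distance, limits of singular points are singular, and the convergence is smooth near regular points of the limit.
\end{itemize}
In (M1) the limit solves \eqref{e:ACS} because the sets converge in $L^1$ and the fluxes through $\partial D$ converge. In (M2) the components of the limit are proportional because of the H\"older bound on $v/u$, and the factors are reciprocal because $|\nabla u||\nabla v|=1$. The smooth convergence comes from the bootstrap at the end of the proof of Theorem \ref{t:structure}.

\begin{lemma}[Linearization]\label{l:lin}
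Let $U_n$ and $U_n'$ converge to the same $U=(u,v)$, as in {\rm(M1)} or {\rm(M2)}. Let $\eps_n\to0$, and assume that $(U_n'-U_n)/\eps_n$ is bounded in $L^1$, locally away from the singular set of $U$. Then, along a subsequence and locally away from that set:
\begin{itemize}
\item $(U_n'-U_n)/\eps_n$ converges, uniformly on $\overline{\O_n\cap\O_n'}$, to (a smooth extension of) a pair $(\dot u,\dot v)$ that is harmonic in $\O$ and smooth up to $\Reg(\partial\O)$;
\item the outward normal displacement from $\Gamma_n$ to $\Gamma_n'$, divided by $\eps_n$, converges uniformly to a function $V$.
\end{itemize}
On $\Reg(\partial\O)$ the limits satisfy
\begin{equation}\label{e:lin}
\dot u=|\nabla u|V,\qquad\dot v=|\nabla v|V,\qquad\frac{\partial_\nn\dot u}{|\nabla u|}+\frac{\partial_\nn\dot v}{|\nabla v|}+2HV=0.
\end{equation}
\end{lemma}
\begin{proof}
Interior convergence is clear. Near a regular point with $\nn=e_d$ we use the partial hodograph transform \cite{KN}, defining $a_n,b_n$ for $y\ge0$ by $u_n(x',a_n(x',y))=y=v_n(x',b_n(x',y))$. Each of them solves a quasilinear elliptic equation, and
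$$a_n=b_n,\qquad\partial_ya_n\,\partial_yb_n=1+|\nabla_{x'}a_n|^2\qquad\text{on }\{y=0\}.$$
By (M3), the differences $f=a_n'-a_n$ and $g=b_n'-b_n$ solve linear elliptic equations with uniformly smooth coefficients. Their boundary conditions are $f=g$ and $c_1\partial_yf+c_2\partial_yg+c_3\cdot\nabla_{x'}f=0$, with $c_1,c_2\ge c>0$. These are complementing: on decaying modes $e^{i\xi\cdot x'-\mu_1y}$, $e^{i\xi\cdot x'-\mu_2y}$, the second condition has a symbol with real part $-c_1\operatorname{Re}\mu_1-c_2\operatorname{Re}\mu_2<0$.

By the Schauder estimates of \cite{ADN} and interpolation, all local $C^l$ norms of $(f,g)$ are bounded by its $L^1$ norm. By Fubini's theorem, this is at most the local $L^1$ norm of $U_n'-U_n$. Hence $(f,g)/\eps_n$ converges smoothly along a subsequence, which gives the stated convergences. Finally, \eqref{e:lin} is the linearization of the conditions $u=v=0$ and $\log|\nabla u|+\log|\nabla v|=0$, since the variation of $|\nabla u|$ on the moving boundary is $\partial_\nn\dot u-Vu_{\nn\nn}$.
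\end{proof}

A \emph{Jacobi field} on a cone $w$ is a function $J$, harmonic in $\O_w$ and smooth up to the regular boundary, where it satisfies $\partial_\nn J+HJ=0$. Directional derivatives of $w$ are Jacobi fields. If $U=(aw,w/a)$ in Lemma \ref{l:lin}, then so is $\dot u/a+a\dot v$. The set $\O_w$ is connected by \cite[Theorem 2.3]{ESV}. The next lemma is a form of the decay estimate of \cite{FY2}, and we include a proof.

\begin{lemma}[Decay of Jacobi fields]\label{l:decay}
Let $J\ge0$ be a Jacobi field on a singular cone $w$, let $0<\gamma<\gamma_d$, and let $K\subset\O_w$ be compact. Then $J(Rx)\le CR^{-\gamma}$ for all $x\in K$ and $R\ge1$.
\end{lemma}
\begin{proof}
If $J\not\equiv0$, then $J>0$ up to the regular boundary, by the Hopf lemma. Choose $\phi$ in the definition of $\lambda(w)$ with value at least $\gamma(d-2-\gamma)$. Let $F(t)=\int_{\O_w\cap\partial B_1}\phi^2\log J(e^t\,\cdot)$. We write $\Delta J=0$ in terms of $\log J$, multiply by $\phi^2$ and integrate by parts on the sphere. The Cauchy-Schwarz inequality then gives
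$$F''+(d-2)F'+(F')^2+\gamma(d-2-\gamma)\le0\qquad\text{on }\R.$$
So $p=F'+\gamma$ satisfies $p'\le-p^2$ wherever $p>0$. If $p$ were positive somewhere, it would blow up backward in finite time. Hence $F'\le-\gamma$, and the minimum of $J(R\,\cdot)$ on $\operatorname{supp}\phi\cap\overline\O_w$ is at most $CR^{-\gamma}$. We conclude by applying to $J(R\,\cdot)$ the Harnack inequality, in the interior and up to the regular boundary for the Robin condition.
\end{proof}

We also note that \emph{ordered cones coincide}. If $w\le w'$ are cones, the trace of $w$ has Rayleigh quotient $d-1$. This is the first Dirichlet eigenvalue of the connected set $\O_{w'}\cap\partial B_1$. So $w$ is a multiple of $w'$, and $w=w'$ by the free boundary condition. Multiplying the components, we see that $(aw,w/a)\le(a'w',w'/a')$ forces $w=w'$, and then $a=a'$.

\subsection{Proof of Proposition \ref{p:ordered}}
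Choose $\gamma\in(0,\gamma_d)$ with $s+1+\gamma>d-7$. For $0<\rho\le\eta$, let $Z=Z_{\eta,\rho}$ be the set of pairs $(t,x)$ such that $x\in\Sing(\partial\O_t)$, $B_{\rho/\eta}(x)\subset N$, and for every $r\le\rho$ the rescaling $(U_t)_{x,r}$ is $\eta$-close in $L^\infty(B_{1/\eta})$ to some $1$-homogeneous pair. By (M2), for fixed $\eta$, countably many of these sets contain all pairs $(t,x)$ with $x\in\Sing(\partial\O_t)\cap N$. It is thus enough to treat one of them, with $\eta$ small. Let $Z'$ be its projection to $\R^d$.\smallskip

\noindent\emph{Step 1. If $\eta$ is small, then $\HH^{s+1+\gamma}(Z')=0$.} We claim that, given $\eps>0$, for small $\eta$ the following holds: for each $(t,x)\in Z$ and $r\le\rho$, the set $Z'\cap B_r(x)$ lies within $\eps r$ of an affine subspace of dimension at most $d-7$.

Otherwise, take counterexamples $(t_n,x_n,r_n)$ with $\eta_n\to0$. The rescalings converge to $(aw,w/a)$, with $w$ a singular cone. The directions along which $w$ is invariant form a subspace $L$ with $\dim L\le d-7$. So there are $(t_n',x_n')\in Z_{\eta_n,\rho_n}$ with $(x_n'-x_n)/r_n\to y\notin L$. The rescalings of $U_{t_n'}$ at $x_n'$ give a second cone $w'$. By \eqref{e:ordered}, along a subsequence, $w'(\cdot-y)-w$ has a sign. Blowing down, $w'-w$ has a sign, so $w'=w$. By homogeneity $w(\cdot-\delta y)-w$ has the same sign for all $\delta>0$. Hence $\partial_yw$ is a $0$-homogeneous Jacobi field with a sign. By Lemma \ref{l:decay} it vanishes, so $y\in L$, a contradiction.

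By the claim, $Z'\cap B_r(x)$ is covered by $C(d)\eps^{7-d}$ balls of radius $\eps r$ centered on $Z'$. We choose $\eps$ with $C(d)\eps^{s+1+\gamma+7-d}\le1/2$ and iterate.\smallskip

\noindent\emph{Step 2. If $\eta$ is small, then}
\begin{equation}\label{e:separation}
|t'-t|\le C|x'-x|^{1+\gamma}\qquad\text{for all }(t,x),(t',x')\in Z.
\end{equation}
Let $t'>t$. Since $I$ is bounded, we may assume $|x'-x|\le\eta\rho$. By non-degeneracy, there is $c_0=c_0(j,d)>0$ with $\sup_{B_{r/2}(x)}u_t\ge2c_0r$ for small $r$. Set
$$\mu(r)=r^{-d}\int_{B_r(x)}\Big(\frac{u_t}r-c_0\Big)_+|U_{t'}-U_t|.$$
We claim that if $r>0$ and $|x'-x|/\eta\le r\le\rho$, then $\mu(Rr)\le R^{-\gamma}\mu(r)$ for some $R\in[2,\eta^{-1/2}]$.

Otherwise, take counterexamples with $\eta_n\to0$. The rescalings $U_n\le U_n'$ of the two solutions, at the point $x_n$ and scale $r_n$, converge to ordered homogeneous pairs. So they have the same limit $(aw,w/a)$, with $w$ a singular cone. Let $\eps_n=\mu(r_n)/r_n$, which is positive and tends to zero. By the Harnack inequality, $(U_n'-U_n)/\eps_n$ is locally bounded in $\O_w$.

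It is also bounded in $L^1$ near regular points. Indeed, its components are non-negative and superharmonic in $\O_n'$, and they vanish outside. Moreover, a non-negative superharmonic function $f$ in a smooth bounded domain satisfies $\|f\|_{L^1}\le C_yf(y)$ at each interior point $y$, by the Riesz representation.

Lemma \ref{l:lin} now gives $\dot u,\dot v\ge0$ such that $\dot u/a+a\dot v$ is a Jacobi field and
$$R^{-d}\int_{B_R}\Big(\frac{aw}R-c_0\Big)_+(\dot u+\dot v)\ge R^{-\gamma}\qquad\text{for all }R\ge2.$$
This contradicts Lemma \ref{l:decay}, applied with an exponent in $(\gamma,\gamma_d)$, and proves the claim.

Starting from any $r>0$ with $|x'-x|/\eta\le r\le\rho$ and iterating, we reach $r_1\in(\rho,\rho\eta^{-1/2}]$ with $\mu(r_1)\le(r/r_1)^\gamma\mu(r)$. The Lipschitz bound gives $\mu(r)\le Cr$, and \eqref{e:ordered} gives $\mu(r_1)\ge c(t'-t)r_1$. Thus $t'-t\le Cr^{1+\gamma}$, which yields \eqref{e:separation}.\smallskip

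\noindent\emph{Step 3. Conclusion.} Cover $Z'$ by balls of radii $r_i$, with $\sum r_i^{s+1+\gamma}$ arbitrarily small. By \eqref{e:separation}, the times corresponding to the $i$-th ball lie in an interval of length $Cr_i^{1+\gamma}$. Hence the upper integral of $t\mapsto\HH^s_\infty(\{x:(t,x)\in Z\})$ is at most $C\sum r_i^{s+1+\gamma}$, so it is zero.\qed

\section{Generic regularity for the Aguilera-Caffarelli-Spruck functional}\label{s:generic}
Theorem \ref{t:generic} will follow from Proposition \ref{p:ordered} and the next result.

\begin{prop}[Finite-dimensional reduction]\label{p:reduction}
Let $(\varphi_0,U_0)\in\M$. There are a neighbourhood $\mathcal U$ of it in $\M$, an open set $N$ containing the singular sets of all elements of $\mathcal U$, a subspace $E\subset C^\infty(\partial D)$ of finite dimension $k\ge1$, and a continuous map $\ell:\mathcal U\to\R^k$, with the following properties. If $(\varphi,U),(\varphi',U')\in\mathcal U$ and $\varphi'-\varphi\in E$, then:
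\begin{itemize}
\item[(i)] $\|\varphi'-\varphi\|_{L^\infty}+\|U'-U\|_{L^1}\le C|\ell(U')-\ell(U)|$;
\item[(ii)] if $\ell(U')-\ell(U)=t(1,\dots,1)$ with $t>0$, then $U'\ge(1+ct)U$ in $N$.
\end{itemize}
\end{prop}

We fix $(\varphi_0,U_0)$, with optimal set $\O_0$ and free boundary $\Gamma_0$. Let $S$ consist of $\Sing(\partial\O_0)$ and of one point of $\partial O\cap D$ for each of the finitely many components $O$ of $\O_0$. For every small $r$ there is an open set $N$, with $S\subset N\Subset B_r(S)$, such that:
\begin{itemize}
\item[(N1)] $\partial N$ is smooth near $\overline\O_0$, and near $\Gamma_0$ it is a union of segments normal to $\Gamma_0$;
\item[(N2)] each $O\setminus\overline N$ is connected, and its boundary meets $\partial D$, $\partial N$ and $\Gamma_0\setminus\overline N$.
\end{itemize}
Indeed, $\overline O\setminus B_{r/2}(S)$ lies in a compact connected subset $K_O$ of the connected manifold $\overline O\setminus S$. Take a cut-off that equals $1$ near $S$, is supported in $B_{r/2}(S)\setminus\bigcup K_O$, and is constant along the normals near $\Gamma_0$. Let $N'$ be one of its regular superlevel sets. We obtain $N$ by adding to $N'$ thin neighbourhoods of the components of $\overline O\setminus N'$ that do not contain $K_O$. The last condition in (N2) holds for small $r$ because $\HH^{d-1}(\partial O\cap D)>0=\HH^{d-1}(S)$.

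\subsection{Comparison near the singular set}
We begin with a quantitative version of the strong subadditivity of capacity. It does not use optimality.

\begin{lemma}[Exchange inequality]\label{l:exchange}
For $i=1,2$, let $\F_i$ be the functionals given by two pairs of positive data, and let $\O_i$ be admissible sets whose states $U_i=(u_i,v_i)$ are continuous and positive exactly in $\O_i$. Assume that $\kappa u_1\le v_1\le u_1/\kappa$, and that the torsion function of $\O_1$ is at most $C_Tu_1$. Let $N\Subset D$ be open, with $U_1\le U_2$ on $\partial N$, and let $\zeta\in C^\infty_c(D)$ equal $1$ on $N$. Put $A=(\O_1\setminus\O_2)\cap N$ and
$$\cc_1=\F_1(\O_1\setminus A)-\F_1(\O_1),\qquad\cc_2=\F_2(\O_2)-\F_2(\O_2\cup A),$$
$$\sigma=\|\nabla(\zeta u_1)\|^2+\int_N|\nabla(u_1-u_2)|^2.$$
Then there is $\cc\in[\cc_1,\cc_2]$ such that
$$\kappa^3\cc^2\le\sigma(\cc_2-\cc_1)\qquad\text{and}\qquad\int_N|(U_1-U_2)_+|\le2C_T\kappa^{-2}\cc.$$
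\end{lemma}
\begin{proof}
Since $\O_1\cap\partial N\subset\O_2$, the sets $\omega_1=\O_1\setminus A$ and $\omega_2=\O_2\cup A$ are open. Let $G=\O_1\cap N$. The restriction of $(u_1-u_2)_+$ to $N$, extended by zero, belongs to $H^1_0(G)$. It equals $u_1$ on $A$ and is subharmonic in $G\setminus A$. Let $h$ be its harmonic replacement in $G\setminus A$, and define $k$ in the same way from $v_1,v_2$. By the maximum principle, in $N$ we have
$$(u_1-u_2)_+\le h\le u_1,\qquad(v_1-v_2)_+\le k\le v_1,\qquad\kappa h\le k\le h/\kappa.$$
By (S) applied to $u_1-h$, the function $h$ is superharmonic in $G$. So $\cc=\ip hk$ and $e=\|\nabla h\|^2$ satisfy $\kappa e\le\cc\le e/\kappa$. Let $h_i,k_i\ge0$ be the differences between the states of $\O_i$ and those of $\omega_i$, for the $i$-th data. By \eqref{e:nested}, $\cc_i=\ip{h_i}{k_i}$.\smallskip

\noindent\emph{Step 1. $\cc\le\cc_2$.} By (S), $u_2-u_1+h$ is subharmonic in $G$. Testing with $k$ gives $\cc\le-\ip{u_2}k=\ip{h_2}k$. The state $v_2+k_2$ of $\omega_2$ is harmonic in $G$ and is at least $v_1$ on $\partial G$, hence in $G$. So $k_2\ge v_1=k$ on $A$, and then $k_2\ge k$ everywhere. As $h_2$ is superharmonic in $\omega_2$, we get $\ip{h_2}k\le\cc_2$.\smallskip

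\noindent\emph{Step 2. The gain.} The functions $f=h_1-h$ and $g=k_1-k$ are non-negative and belong to $H^1_0(\omega_1)$. Since $h_1,k_1$ are harmonic in $\omega_1$, we have $\cc=\cc_1+\ip fg$. By (S), $k-\kappa h$ is subharmonic in $\omega_1$, so
$$\ip fg-\kappa\|\nabla f\|^2=-\ip f{k-\kappa h}\ge0.$$
Now test with $z=\zeta u_1-h\in H^1_0(\omega_1)$. Since $\ip h{\zeta u_1}=\ip h{u_1}=0$, we have $\ip fz=-\ip hz=e$ and $\|\nabla z\|^2=\|\nabla(\zeta u_1)\|^2+e\le\sigma$. Therefore $\cc\ge\cc_1$ and
$$\sigma(\cc-\cc_1)\ge\kappa\sigma\|\nabla f\|^2\ge\kappa e^2\ge\kappa^3\cc^2.$$

\noindent\emph{Step 3. The $L^1$ bound.} The torsion function $T$ of $G$ is at most $C_Tu_1$, so $(T-C_Th)_+\in H^1_0(G\setminus A)$. Hence $\int h=\ip hT=\ip h{T\wedge C_Th}\le C_Te$. Finally, $\int k\le\kappa^{-1}\int h$.
\end{proof}

\begin{prop}[Comparison principle]\label{p:comparison}
If $r$ is small enough, there are $C>0$ and a neighbourhood of $(\varphi_0,U_0)$ in $\M$, any two elements of which satisfy
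\begin{equation}\label{e:comparison}
|(\O_1\setminus\O_2)\cap N|+\int_N|(U_1-U_2)_+|\le C\eps,\qquad\text{where}\quad\eps=\max_{\partial N}|(U_1-U_2)_+|.
\end{equation}
In particular, $U_1\le U_2$ on $\partial N$ implies $U_1\le U_2$ in $N$.
\end{prop}
\begin{proof}
We first fix three constants that are independent of $r$ and valid near $(\varphi_0,U_0)$. The first is $\kappa$. The second is $C_0$: by (M3), the ball and the path in the proof of Lemma \ref{l:quad} serve all nearby solutions, so \eqref{e:quad} holds for them in $B_{r_0}(S)$, with $\Lambda=1$. The third is $C_T$: the boundary Harnack principle and non-degeneracy bound the Green function of $\O_1$ by $Cu_1(x)|x-y|^{1-d}$, and we integrate in $y$. Below, $C$ may depend on $N$, and the neighbourhood is chosen last, so that $\eps$ is as small as needed.\smallskip

\noindent\emph{Step 1. Ordering on $\partial N$.} Extend $\nn$ as the gradient of the signed distance from $\Gamma_0$. Let $\xi=\chi\nn$, where the cut-off $\chi\ge0$ equals $1$ near $\partial N\cap\Gamma_0$ and has small support in $B_r(S)$. By (N1) the flow $\Phi_t$ of $\xi$ preserves $\partial N$. By (M3), $\partial_\nn u_i,\partial_\nn v_i\ge c$ in $\O_i\cap\operatorname{supp}\chi$. Take $t=\eps/c$. For $x\in\partial N\cap\O_1$ near $\Gamma_0$,
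$$u_2(\Phi_t(x))\ge u_1(\Phi_t(x))-\eps\ge u_1(x).$$
On the rest of $\partial N\cap\O_1$ the function $u_1$ is bounded below, so $u_2\circ\Phi_t\ge(1-C\eps)u_1$ there. The same holds for $v_1,v_2$.

Let $\O_2'=\Phi_t^{-1}(\O_2)\supset\O_2$, with states $U_2'$ for the data of $U_2$. They are continuous, by the exterior corkscrew condition. By \eqref{e:flow}, Schauder estimates near $\partial N$ and non-degeneracy, $|U_2'-U_2\circ\Phi_t|\le C\eps\,u_2\circ\Phi_t$ on $\partial N$. Consequently
$$U_1\le\vartheta U_2'\quad\text{on }\partial N,\qquad\text{with }\vartheta=1+C\eps,\quad\vartheta^2\le2.$$
By \eqref{e:flow} we also have $\|\vartheta U_2'-U_2\|_{L^1}\le C\eps$ and, with $\tau'=|\O_2'\setminus\O_2|\le C\eps$,
\begin{equation}\label{e:deformed}
\F_2(\O_2')\le\F_2(\O_2)-\tau'+C\eps^2.
\end{equation}

\noindent\emph{Step 2. Exchange.} Apply Lemma \ref{l:exchange} to $U_1$ and $\vartheta U_2'$, with $\zeta$ a standard cut-off between $B_r(S)$ and $B_{2r}(S)$. Let $\tau=|A|$. In a small neighbourhood of $(\varphi_0,U_0)$ we have $u_1\le3jr$ in $B_{2r}(S)$, and so $\sigma\le C(j,d)|B_{2r}(S)|$. Inequality \eqref{e:quad} for $\O_1$ gives
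$$\cc_1\ge\tau-C_0\tau^2\ge\tau/2.$$
Inequality \eqref{e:quad} for $\O_2$, with the competitor $\O_2'\cup A$, together with \eqref{e:deformed}, gives
$$\cc_2\le\vartheta^2\big(\tau+C_0(\tau+\tau')^2+C\eps^2\big).$$
Since $\tau\le2\cc$, it follows that
$$\kappa^3\cc^2\le\sigma\big(5C_0\tau^2+C\eps\tau+C\eps^2\big)\le\sigma\big(20C_0\cc^2+C\eps\cc+C\eps^2\big).$$
As $|S|=0$, we can choose $r$ so small that $40C_0\sigma\le\kappa^3$. Then $\cc\le C\eps$. Now \eqref{e:comparison} follows from $\tau+\tau'\le C\eps$ and the $L^1$ bound in Lemma \ref{l:exchange}.
\end{proof}

From now on $r$ and $N$ are fixed.

\subsection{The linearized problem and a Runge theorem}
We rewrite \eqref{e:lin}, at $U_0=(u_0,v_0)$, as one scalar equation. Let $M$ be the manifold obtained by gluing two copies of $\overline\O_0\setminus S$, called sheets, along $\Gamma_0\setminus S$, with the signed distance as transversal coordinate. Its boundary consists of two copies of $\partial D$. Choose smooth positive functions $p_1,p_2$ on $\overline\O_0\setminus S$, equal to $1$ near $\partial D$, with
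$$p_1=|\nabla u_0|,\qquad p_2=|\nabla v_0|,\qquad\partial_\nn p_i+Hp_i=0\qquad\text{on }\Gamma_0\setminus S.$$
Let $f=\dot u/p_1$ on the first sheet and $f=\dot v/p_2$ on the second. Then \eqref{e:lin} says exactly that $f=V$ on $\Gamma_0\setminus S$ and that $f$ is $C^1$ across it. So $f$ is a $W^{2,\infty}_{loc}$ solution of $\LL f=0$ on $M$, where $\LL f=p_i^{-1}\Delta(p_if)$ on the $i$-th sheet. The leading coefficients of $\LL$ are locally Lipschitz and the others are locally bounded, so the $W^{2,p}$ theory applies. We fix $p>d$.

Unique continuation holds for $\LL$ and for distributional solutions $z\in L^{p'}$ of the adjoint equation. Indeed, $p_if$ and $z/p_i$ are harmonic in each sheet. If the solution vanishes on one side of a piece of $\Gamma_0$, then the harmonic function on the other side, extended by zero in $\R^d$, is harmonic across that piece.

By (N1), the double $\Sigma$ of $\partial N\cap\overline\O_0$ is a smooth closed hypersurface of $M$. Let $\mathcal C$ be an open collar of $\Sigma$ on the side of $N$, bounded by $\Sigma$ and $\Sigma_0$. We take it so thin that the Dirichlet problem for $\LL$ in $\mathcal C$ is uniquely solvable. Let $M_0$ be the union of $\overline{\mathcal C}$ and the double of $\overline\O_0\setminus N$. It is a compact manifold with boundary $\partial M\cup\Sigma_0$, and by (N2) each of its components meets $\mathcal C$. In case II we take $p_1=p_2$ and a symmetric collar, and \emph{all functions and measures below are even} under the exchange of the sheets.

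The operator $\LL:W^{2,p}\cap W^{1,p}_0(M_0)\to L^p(M_0)$ is Fredholm of index zero. By unique continuation, there are $\alpha_i\in L^\infty(\mathcal C)$ dual to a basis of its kernel, and $\beta_i\in L^\infty(\mathcal C)$ forming a basis of a complement of its range. Put $Kf=\delta\sum_i\beta_i\int_{\mathcal C}\alpha_if$. For small $\delta>0$, the Dirichlet problem for $\LL+K$ is then uniquely solvable both in $M_0$ and in $\mathcal C$.

For $g\in C^\infty(\partial D)$, let $Pg$ solve $(\LL+K)Pg=0$ in $M_0$, with $Pg=0$ on $\Sigma_0$ and $Pg=g$ on the first copy of $\partial D$. On the second copy we prescribe $0$ in case I and $g$ in case II. Finally, let
$$\mm(f)=\int_{\Gamma_0\setminus N}f\,d\HH^{d-1},\qquad\T f=\big(f|_\Sigma,\mm(f)\big)\in C(\Sigma)\times\R.$$
We use the maximum norm on this space, and we write $\|f\|_\Sigma=\max_\Sigma|f|$.

\begin{lemma}[Runge approximation]\label{l:runge}
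The map $\T P$ is injective and has dense range.
\end{lemma}
\begin{proof}
If $Pg=0$ on $\Sigma$, then $Pg=0$ in $\mathcal C$. So $\LL Pg=0$, and $g=0$ by unique continuation.

For the density we use the duality argument of Lax and Malgrange. Suppose that a measure $\mu$ on $\Sigma$ and a number $b$ annihilate the range. Since $\LL+K$ is invertible, there is $z\in L^{p'}(M_0)$ with
\begin{equation}\label{e:dual}
\int_{M_0}z\,(\LL+K)f=\int_\Sigma f\,d\mu+b\,\mm(f)
\end{equation}
for all $f\in W^{2,p}\cap W^{1,p}_0(M_0)$. Both sides vanish for $f=Pg$, so \eqref{e:dual} also holds whenever $f$ has the boundary values of some $Pg$. Hence, on the first sheet, $z$ extended by zero is harmonic across $\partial D$. By (N2), $z=0$ on the first copy of $\O_0\setminus\overline N$.

In case II, $z$ vanishes on the second copy too, and test functions supported near a point of $\Gamma_0\setminus\overline N$ give $b=0$. In case I, take $\phi\in C^\infty(\overline D)$ vanishing on $\partial D$ and near $\overline N$. Let $f=\phi/p_2$ on the second sheet, and extend it smoothly to the first, with support away from $\overline N$ and $\partial D$. On $\Gamma_0$ we have $f=\phi|\nabla u_0|$. So \eqref{e:dual} and Green's formula give, on the second sheet,
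$$\int_{\O_0}\Big(\frac z{p_2}-bu_0\Big)\Delta\phi=-b\int_{\partial D}u_0\,\partial_\nu\phi.$$
Taking $\phi$ compactly supported, we see that $z/p_2-bu_0$, extended by zero outside $\O_0$, is harmonic in $D\setminus\overline N$. By (N2) it vanishes. A general $\phi$ then gives $b=0$.

In both cases, therefore, $b=0$ and $z=0$ a.e. outside $\mathcal C$. Given a smooth function on $\Sigma$, solve $(\LL+K)f=0$ in $\mathcal C$ with that datum on $\Sigma$ and zero on $\Sigma_0$. Extend $f$ to an element of $W^{2,p}\cap W^{1,p}_0(M_0)$. Then \eqref{e:dual} gives $\int_\Sigma f\,d\mu=0$. So $\mu=0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:reduction}}
\noindent\emph{Step 1. Tangent fields.} Let $E$ be any finite-dimensional subspace of $C^\infty(\partial D)$ not containing $\varphi_0$, and let $E'=E\oplus\R\varphi_0$. Consider distinct elements $(\varphi_n,U_n)$ and $(\varphi_n',U_n')$ of $\M$, both converging to $(\varphi_0,U_0)$, with $\varphi_n'-\varphi_n\in E$. Set
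$$\eps_n=\|U_n'-U_n\|_{L^1(D)}+\|u_n'-u_n\|_{L^\infty(\partial D)}.$$
On $\partial D$ we have $u_n=\varrho_n\varphi_n$ and $u_n'=\varrho_n'\varphi_n'$, with normalizing constants in $[1/j,j]$. So
$$u_n'-u_n=\varrho_n'(\varphi_n'-\varphi_n)+(\varrho_n'-\varrho_n)\varphi_n\qquad\text{on }\partial D.$$
Since $\varphi_n$ stays away from $E$, this gives
\begin{equation}\label{e:data}
\|\varphi_n'-\varphi_n\|_{L^\infty}+|\varrho_n'-\varrho_n|\le C\eps_n.
\end{equation}
In particular $\eps_n>0$, and along a subsequence $(u_n'-u_n)/\eps_n$ converges in $C^\infty(\partial D)$ to some $g\in E'$. Lemma \ref{l:lin} and the estimates at $\partial D$ yield a solution $f$ of $\LL f=0$ on $M$, with the same values as $Pg$ on $\partial M$. We call $f$ a \emph{tangent field}.

By Lemma \ref{l:lin} and (N1), $\limsup\eps_n^{-1}\max_{\partial N}|U_n'-U_n|\le C\|f\|_\Sigma$. Applying \eqref{e:comparison} in both directions, we get
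\begin{equation}\label{e:inside}
\limsup_{n\to\infty}\frac1{\eps_n}\Big(|(\O_n'\Delta\O_n)\cap N|+\int_N|U_n'-U_n|\Big)\le C\|f\|_\Sigma.
\end{equation}
This has three consequences.

First, $\|f\|_\Sigma>0$. Otherwise $f$ vanishes over $N$ by \eqref{e:inside}, and hence everywhere. Then $U_n'-U_n=o(\eps_n)$ uniformly on $\overline D\setminus N$ and in $L^1(N)$, against the definition of $\eps_n$.

Second, $\mm(f)=\lim(|\O_n'\setminus N|-|\O_n\setminus N|)/\eps_n$. Since $|\O_n'|=|\O_n|$, we get $|\mm(f)|\le C\|f\|_\Sigma$.

Third, $R=f-Pg$ solves $(\LL+K)R=Kf$ in $M_0$, with $R=0$ on $\partial M$ and $R=f$ on $\Sigma_0$. By \eqref{e:inside} and interior estimates near $\Sigma_0$, we have $\|R\|_{W^{2,p}}\le C\|f\|_\Sigma$. Altogether,
\begin{equation}\label{e:tangent}
\|R\|_{C^1(M_0)}+|\mm(R)|+|\mm(f)|\le L\|f\|_\Sigma,
\end{equation}
with a constant $L\ge1$ that \emph{does not depend on $E$}.\smallskip

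\noindent\emph{Step 2. Choice of $E$ and $\ell$.} Let $\eta=1/(132L)$. Choose points $y_1,\dots,y_k\in\Sigma\setminus\Gamma_0$ and a continuous partition of unity $\theta_1,\dots,\theta_k$ on $\Sigma$ with $\theta_i(y_l)=\delta_{il}$. In case II we do this on one sheet and extend evenly. Let $\pi f=\sum f(y_i)\theta_i$, which is a projection of norm one. If the supports of the $\theta_i$ are small enough, then
$$\|R-\pi R\|_\Sigma\le\eta\|R\|_{C^1}\quad\text{for all }R\in C^1(M_0),\qquad\|P\varphi_0-\pi P\varphi_0\|_\Sigma\le\eta\|\T P\varphi_0\|.$$
Here we used that $\T P\varphi_0\ne0$. The map $\iota(a)=(\sum_{i\le k}a_i\theta_i,a_{k+1})$ is an isometric embedding of $\R^{k+1}$, with the maximum norm. By Lemma \ref{l:runge} there is a linear map $G_0:\R^{k+1}\to C^\infty(\partial D)$ with $\|\T PG_0a-\iota a\|\le\eta|a|$.

We modify $G_0$ so that its range contains $\varphi_0$. Define $a^0$ by $\iota a^0=(\pi P\varphi_0,\mm(P\varphi_0))$. Then $\|\T P\varphi_0\|\le2|a^0|$ and $\|\T P(\varphi_0-G_0a^0)\|\le3\eta|a^0|$. Take a linear form $l$ of norm $1/|a^0|$ with $l(a^0)=1$, and set $Ga=G_0a+l(a)(\varphi_0-G_0a^0)$. Then
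$$Ga^0=\varphi_0,\qquad\|\T PGa-\iota a\|\le4\eta|a|.$$
So $E'=G(\R^{k+1})$ has dimension $k+1$ and contains $\varphi_0$. Let $E$ be a complement of $\R\varphi_0$ in $E'$. Define $\ell_i(U)$ as $u(y_i)/p_1(y_i)$ or $v(y_i)/p_2(y_i)$, according to the sheet containing $y_i$.

Let $f=Pg+R$ be a tangent field for this $E$, with $g=Ga$. By \eqref{e:tangent}, $|a|\le2\|\T Pg\|\le4L\|f\|_\Sigma$. Hence
\begin{equation}\label{e:quarter}
\|f-\pi f\|_\Sigma\le8\eta|a|+\eta L\|f\|_\Sigma\le\tfrac14\|f\|_\Sigma.
\end{equation}

\noindent\emph{Step 3. Conclusion.} Along the sequences of Step 1, $(\ell(U_n')-\ell(U_n))/\eps_n\to(f(y_i))_i$, and this limit is nonzero by \eqref{e:quarter}. Together with \eqref{e:data}, this rules out a sequence of counterexamples to (i). So (i) holds in some neighbourhood.

Suppose next that $\ell(U_n')-\ell(U_n)=t_n(1,\dots,1)$ with $t_n>0$, and that $U_n'\ge(1+t_n/n)U_n$ fails somewhere on $\partial N$. Then $t_n/\eps_n\to t_\infty>0$ and $\pi f\equiv t_\infty$. By \eqref{e:quarter}, $f\ge2t_\infty/3$ on $\Sigma$. By Lemma \ref{l:lin}, for large $n$ the set $\overline\O_n\cap\partial N$ lies in $\O_n'$, and both components of $U_n'-U_n$ are at least $ct_n$ on it. This is a contradiction.

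So, in some neighbourhood, the hypothesis of (ii) gives $U'\ge(1+ct)U$ on $\partial N$. By Proposition \ref{p:comparison}, $\O\cap N\subset\O'$. The maximum principle in $\O\cap N$ then extends the inequality to $N$. Finally, by (M3), $N$ contains the singular sets of all nearby solutions.\qed

\subsection{Proof of Theorem \ref{t:generic}}
Fix $s\ge0$ with $s>d-8-\gamma_d$, and $i,j\in\mathbb N$. The space $\M_j$ is separable and metrizable, so it is covered by countably many closed neighbourhoods $\mathcal U$ as in Proposition \ref{p:reduction}. For one of them, let
$$\mathcal B=\big\{(\varphi,U)\in\mathcal U:\ \HH^s_\infty(\Sing(\partial\O))\ge1/i\big\},$$
and let $B$ be its projection to $C^\infty(\partial D)$. By (M3), an open cover of the singular set of a solution also covers the singular sets of nearby solutions. So $\mathcal B$ is closed. By (M1), $B$ is closed.

Let $\bar\varphi\in C^\infty(\partial D)$, and let $\mathcal B'$ be the set of elements of $\mathcal B$ with $\varphi\in\bar\varphi+E$. By (M1) it is $\sigma$-compact, so $\ell(\mathcal B')\subset\R^k$ is measurable. By Proposition \ref{p:reduction}, $\ell$ is injective on $\mathcal B'$, and the elements mapped to a given line parallel to $(1,\dots,1)$ form a family satisfying \eqref{e:ordered}. Each of them has $\HH^s(\Sing(\partial\O)\cap N)>0$. By Proposition \ref{p:ordered}, $\ell(\mathcal B')$ meets every such line in a null set. So it is null in $\R^k$, by Fubini's theorem.

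By Proposition \ref{p:reduction}(i), $B\cap(\bar\varphi+E)$ is a Lipschitz image of $\ell(\mathcal B')$. Since $\dim E=k$, it is null in $\bar\varphi+E$. This holds for every $\bar\varphi$, so the closed set $B$ is Haar null and has empty interior.

We now take the union over $\mathcal U$, $i$ and $j$. It follows that, for generic $\varphi$, every optimal set satisfies $\HH^s(\Sing(\partial\O))=0$. If $d<8+\gamma_d$, the choice $s=0$ gives (i). Otherwise, a sequence $s\downarrow d-8-\gamma_d$ gives (ii). Case I is the statement for \eqref{e:ACS}. By Remark \ref{r:AAC}, case II gives the statement for \eqref{e:AAC}.\qed

\end{document}
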